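# A short proof of well-posedness for annihilating signed Coulomb particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Meurs and Tardy proved that planar Brownian particles with signed Coulomb interaction, removed in opposite pairs upon collision, form a strongly well-posed system. They also proved that collisions occur one at a time, involve two opposite charges, and continue until at most one sign is left. We give a short proof of their theorem for every interaction strength, every choice of signs and every initial configuration of distinct points. It consists of Itô's formula for three explicit functions, Brownian scaling and Lévy's zero–one law.

## 1. The theorem, previous work, and what is new

Fix $\gamma>0$, $N\ge1$ and signs $b_1,\dots,b_N\in\{-1,1\}$. Let $B=(B^1,\dots,B^N)$ be a standard $(\mathcal F_t)$-Brownian motion in $(\mathbb R^2)^N$. Write $x^{ij}=x^i-x^j$ and
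$$E=\{x\in(\mathbb R^2)^N:\ x^{ij}\neq0\text{ for all }i\ne j\}.$$
Removed particles are placed at an isolated point $\triangle$. Let $E_\triangle$ be the set of $x\in(\mathbb R^2\cup\{\triangle\})^N$ whose entries in $\mathbb R^2$ are distinct.

A *solution* is an adapted $E_\triangle$-valued process $X$ that almost surely is càdlàg and has the following properties.

* **(S1)** The set $I_t=\{i:X^i_t\ne\triangle\}$ is nonincreasing. Denote its jump times by $\theta_1<\dots<\theta_m$, and put $\theta_0=0$, $\theta_{m+1}=\infty$ and $X_{0-}=X_0$.
* **(S2)** For $0\le k\le m$, $t\in[\theta_k,\theta_{k+1})$ and $i\in I_{\theta_k}$,
$$X^i_t=X^i_{\theta_k-}+B^i_t-B^i_{\theta_k}+\gamma\int_{\theta_k}^t\sum_{j\in I_{\theta_k}\setminus\{i\}}b_ib_j\frac{X^{ij}_s}{|X^{ij}_s|^2}\,ds .$$
* **(S3)** For $1\le k\le m$, the indices removed at $\theta_k$ split into pairs $\{i,j\}$ with $b_i=-b_j$ and $X^i_{\theta_k-}=X^j_{\theta_k-}$.

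**Theorem 1** (van Meurs–Tardy [1, Theorem 7.2]). *For every $\mathcal F_0$-measurable $X_0\in E$ there is a solution, unique up to indistinguishability. It is a non-anticipating function of $(X_0,B)$ and a strong Markov process. Almost surely, exactly two particles are removed at each of $\theta_1,\dots,\theta_m$, and*
$$m=\tfrac12\Big(N-\Big|\sum_i b_i\Big|\Big).$$

In [1] the strong Markov property is part of the definition of a solution. Here it is a conclusion.

**Previous work.** Liu and Yang [2] treated charges of a single sign, and Fournier and Jourdain [3, Section 6] treated two particles. Van Meurs, Peletier and Slangen [4] constructed weak solutions without removal for $\gamma<1/2$.

The only proof of Theorem 1 that I know is the one in [1], which uses techniques developed for the Keller–Segel system in [5, 6]. It has three main parts.

1. Girsanov's theorem is used to compare the centres and dispersions of separated clusters with Brownian motions and squared Bessel processes (Sections 3–4).
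2. A backward induction over clusters, with a crossing argument, shows that the configuration has a limit at the first collision time (Section 5).
3. An iteration over random partitions breaks up clusters of equal charges, and a second iteration produces a two-particle collision (Section 6).

**What is new.** The proof below needs none of these three parts. It rests on two observations.

* When a standard barrier function is summed over all relabellings of equal charges, the singular part of the repulsion contributes with a favourable sign. One computation therefore steers the system towards a chosen configuration, however close the equal charges are to each other (Lemma 4). This replaces the whole analysis of clusters.
* By Lévy's zero–one law, it suffices to bound the probability of a two-particle collision from below, uniformly in the starting point. Thus we never study the path near any other kind of collision. The existence of the limit at the collision time comes out as part of the conclusion.

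The proof also works in $\mathbb R^d$ for $\gamma>(d-2)/2$; see Section 6. Dimensions $d\ge3$ were left for future work in [1, Section 1.7].

**Borrowed ideas.** From [1] I keep the use of scaling to obtain a uniform probability, and the restart after each collision. The energy estimate of Lemma 3 is standard for a single sign [2, 7]. The unsymmetrized barrier in Lemma 4 is the classical one for slanted cylinders in parabolic maximum principles. The pairing of permutations used there is akin to the maximum principle for Dunkl operators; see [8] for that setting. Fractional powers of distances, used in Lemma 5, appear as test functions in [3]. No result of these papers is used in the proof.

## 2. The process before the first collision

Call a pair $\{i,j\}$ *like* if $b_i=b_j$, and *unlike* otherwise. On $E$ define
$$F^i(x)=\gamma\sum_{j\ne i}b_ib_j\frac{x^{ij}}{|x^{ij}|^2},\qquad L=\tfrac12\Delta+F\cdot\nabla .$$
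Split $F=R+A$, where the repulsion $R$ collects the like pairs and the attraction $A$ collects the unlike pairs. For $w\in(\mathbb R^2)^N$,
$$F(x)\cdot w=\gamma\sum_{i<j}b_ib_j\frac{x^{ij}\cdot w^{ij}}{|x^{ij}|^2},\qquad R(x)\cdot w=\gamma\sum_{\{i,j\}\text{ like}}\frac{x^{ij}\cdot w^{ij}}{|x^{ij}|^2}. \tag{1}$$
Let $D(x)$ be the minimum of $|x^{ij}|$ over unlike pairs, with $D=\infty$ if there are none. Then
$$|A(x)|\le \gamma N^2/D(x). \tag{2}$$

Since $F$ is smooth on $E$, the Cauchy–Lipschitz theorem applies to $X-B$, path by path. For $x\in E$ it gives a unique maximal continuous $E$-valued solution of
$$X_t=x+B_t+\int_0^tF(X_s)\,ds,\qquad 0\le t<\tau. \tag{3}$$
This solution is a measurable, non-anticipating function of $(x,B)$. If $\tau<\infty$, it leaves every compact subset of $E$. By uniqueness, it inherits the strong Markov property from $B$. Until Section 5, $X$ denotes this process, and $\mathbb P_x$ indicates its starting point.

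We use the convention $\inf\emptyset=\infty$. The stopping times
$$\tau_n=n\wedge\inf\Big\{t<\tau:\ |X_t|\ge n\ \text{ or }\ \min_{i\ne j}|X_t^{ij}|\le 1/n\Big\}$$
satisfy $\tau_n<\tau$ and $\tau_n\uparrow\tau$. For a stopping time $S$, write $S_n=S\wedge\tau_n$. For $g\in C^{1,2}([0,\infty)\times E)$, Itô's formula gives
$$\mathbb E_x\,g(S_n,X_{S_n})=g(0,x)+\mathbb E_x\int_0^{S_n}(\partial_t+L)g(t,X_t)\,dt. \tag{4}$$

Let $G$ be the event that the process ends in a *simple collision*. This means that $\tau<\infty$, that $X_{\tau-}$ exists in $(\mathbb R^2)^N$, that exactly one pair of its entries coincide, and that this pair is unlike. Put $h(x)=\mathbb P_x(G)$.

Theorem 1 will follow by iterating the next statement.

**Proposition 2.** *Let $x\in E$. If all signs are equal, then $\mathbb P_x(\tau=\infty)=1$. Otherwise $h(x)=1$.*

## 3. Three applications of Itô's formula

### The process survives while opposite charges stay apart

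**Lemma 3.** *For every $x\in E$, $\ \mathbb P_x\big(\tau<\infty,\ \inf_{t<\tau}D(X_t)>0\big)=0$.*

*Proof.* Let
$$H(x)=-\sum_{\{i,j\}\text{ like}}\log|x^{ij}|,\qquad V(x)=|x|^2+H(x).$$
Since $\Delta H=0$ and $\nabla H=-R/\gamma$,
$$LH=-\frac{|R|^2+A\cdot R}{\gamma}\le\frac{|A|^2}{4\gamma}.$$
By (1), $L|x|^2$ is constant. Fix $\delta>0$. By (2), $LV$ is bounded above on $\{D\ge\delta\}$ by some constant $C_\delta\ge0$.

Each term of $H$ is at least $-2|x|$. Hence $V$ is bounded below, and the sets $\{x\in E: D(x)\ge\delta,\ V(x)\le M\}$ are compact.

Fix $T>0$ and let $S=T\wedge\inf\{t<\tau:D(X_t)\le\delta\}$. By (4),
$$\mathbb E_xV(X_{S_n})\le V(x)+C_\delta T.$$
On the event $\{\tau\le T,\ \inf_{t<\tau}D(X_t)>\delta\}$ we have $S_n=\tau_n$ and $V(X_{\tau_n})\to\infty$. By Fatou's lemma this event is null. Now let $T\uparrow\infty$ and $\delta\downarrow0$. ∎

For the rest of this section, both signs are present.

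### Steering, up to relabelling

Let $\Pi$ be the group of linear maps of $(\mathbb R^2)^N$ that permute the positive particles among themselves and the negative particles among themselves. These maps are isometries and preserve $D$.

The next lemma assumes no lower bound on the distances between like particles.

**Lemma 4.** *Let $\rho\in(0,1)$. There are $T,p>0$, depending only on $N,\gamma,\rho$, with the following property. If $a\in E$ and $z\in(\mathbb R^2)^N$ satisfy $D(a)=1$ and $|z^i-a^i|\le\frac12$ for all $i$, then*
$$\mathbb P_a\big(T<\tau\text{ and }|X_T-\pi z|<\rho\text{ for some }\pi\in\Pi\big)\ge p .$$

*Proof.* Put $\varepsilon=\rho/(2N)$, $T=1-3\varepsilon$ and $y_t=a+t(z-a)$. Define
$$u_\pi(t,x)=\varepsilon^2-|x-\pi y_t|^2,\qquad v_\pi=\max(u_\pi,0),\qquad \Psi=\sum_{\pi\in\Pi}v_\pi^3 .$$
The function $\Psi$ is $C^2$, and $0\le\Psi\le N!\,\varepsilon^6$. We claim that, for some $\lambda=\lambda(N,\gamma,\rho)>0$,
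$$(\partial_t+L)\Psi\ge-\lambda\Psi\qquad\text{on }[0,T]\times E. \tag{5}$$

*The repulsion.* For a like pair $\{i,j\}$, let $s_{ij}\in\Pi$ exchange the entries $i$ and $j$. Expanding the squares gives
$$u_\pi-u_{s_{ij}\pi}=2\,x^{ij}\cdot(\pi y_t)^{ij}.$$
Since $\nabla u_\pi=2(\pi y_t-x)$, formula (1) yields
$$R\cdot\nabla u_\pi=\gamma\sum_{\{i,j\}\text{ like}}\Big(\frac{u_\pi-u_{s_{ij}\pi}}{|x^{ij}|^2}-2\Big).$$
Now pair $\pi$ with $s_{ij}\pi$. Because $u\mapsto\max(u,0)^2$ is nondecreasing,
$$\sum_\pi v_\pi^2\,(u_\pi-u_{s_{ij}\pi})=\frac12\sum_\pi\big(v_\pi^2-v_{s_{ij}\pi}^2\big)\big(u_\pi-u_{s_{ij}\pi}\big)\ge0 .$$
The singular terms can therefore be dropped, which leaves
$$\sum_\pi v_\pi^2\,R\cdot\nabla u_\pi\ge-\gamma N^2\sum_\pi v_\pi^2. \tag{6}$$

*The other terms.* Each entry of $y_t$ is within $t/2$ of the corresponding entry of $a$. So $D(\pi y_t)\ge1-t\ge3\varepsilon$ for $t\le T$, and hence
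$$D(x)\ge\varepsilon\quad\text{whenever } t\le T\text{ and }\Psi(t,x)>0. \tag{7}$$
Consider a point of $[0,T]\times E$ where $v_\pi>0$. There $|\nabla u_\pi|\le2\varepsilon$, so (2) and (7) give $|A\cdot\nabla u_\pi|\le2\gamma N^2$. At such a point we also have
$$|\partial_tu_\pi|\le2\varepsilon|z-a|\le N,\qquad \tfrac12\Delta u_\pi=-2N,\qquad |\nabla u_\pi|^2=4(\varepsilon^2-v_\pi).$$
Together with (6), these bounds give a constant $C=C(N,\gamma)>0$ such that
$$(\partial_t+L)\Psi=\sum_\pi\Big(3v_\pi|\nabla u_\pi|^2+3v_\pi^2\,(\partial_t+L)u_\pi\Big)\ge\sum_\pi\big(12\varepsilon^2v_\pi-Cv_\pi^2\big).$$
For $\lambda=C^2/(48\varepsilon^2)$ we have $12\varepsilon^2-Cv\ge-\lambda v^2$ for all real $v$. This proves (5).

*Conclusion.* Let $S=T\wedge\inf\{t<\tau:\Psi(t,X_t)=0\}$. By (7) and Lemma 3, $S<\tau$ almost surely. Apply (4) to $e^{\lambda t}\Psi$ and let $n\to\infty$. By (5) and bounded convergence,
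$$\varepsilon^6\le\Psi(0,a)\le\mathbb E_a\big[e^{\lambda S}\Psi(S,X_S)\big]\le e^{\lambda}N!\,\varepsilon^6\;\mathbb P_a\big(\Psi(S,X_S)>0\big).$$
If $\Psi(S,X_S)>0$, then $S=T$, and $|X_T-\pi y_T|<\varepsilon$ for some $\pi$. For this $\pi$,
$$|X_T-\pi z|<\varepsilon+3\varepsilon|z-a|\le\varepsilon\big(1+\tfrac32\sqrt N\big)\le\rho .$$
So we may take $p=e^{-\lambda}/N!$. ∎

### An isolated, close, unlike pair collides

Call $z\in(\mathbb R^2)^N$ a *target* if $z^{ij}=0$ for one unlike pair and $|z^{ij}|\ge1/N$ for every other pair. The set of targets is invariant under $\Pi$.

**Lemma 5.** *There is $\rho=\rho(N,\gamma)\in(0,1)$ such that $h(x)\ge\frac12$ whenever $x\in E$ and $|x-z|<\rho$ for some target $z$.*

*Proof.* Number the particles so that $z^1=z^2$, and put $r=|x^{12}|$. Note that $r\le2|x-z|$.

On $\{x\in E:|x-z|\le1/(4N)\}$, all distances other than $r$ are at least $1/(2N)$. On this set, therefore,
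$$L=L_0+\widetilde F\cdot\nabla,\qquad L_0=\tfrac12\Delta-\gamma\,\frac{x^{12}}{r^2}\cdot(\nabla_{x^1}-\nabla_{x^2}),$$
where $|\widetilde F|$ is bounded in terms of $N$ and $\gamma$. Direct computation, using $z^{12}=0$, gives
$$L_0|x-z|^2=2N-2\gamma,\qquad L_0\,r^\alpha=\alpha(\alpha-2\gamma)\,r^{\alpha-2}\quad(\alpha>0). \tag{8}$$

Take $\alpha=\min(\gamma,1)$ and $U(x)=|x-z|^2+r^\alpha$. For some $C=C(N,\gamma)$,
$$LU\le-\alpha\gamma\,r^{\alpha-2}+C(1+r^{\alpha-1}).$$
The right side tends to $-\infty$ as $r\to0$. So there is $\eta=\eta(N,\gamma)\in(0,1/(4N))$ such that $LU\le-1$ on
$$O=\{x\in E:|x-z|<\eta\}.$$

Choose $\rho\in(0,\eta)$ with $\rho^2+(2\rho)^\alpha\le\eta^2/2$, and start from $x\in E$ with $|x-z|<\rho$. Let $S=\inf\{t<\tau:|X_t-z|\ge\eta\}$. By (4),
$$\mathbb E_xU(X_{S_n})+\mathbb E_xS_n\le U(x)\le\eta^2/2.$$
Fatou's lemma gives
$$\eta^2\,\mathbb P_x(S<\infty)+\mathbb E_x[S\wedge\tau]\le\eta^2/2 .$$
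Hence the event $\{S=\infty,\ \tau<\infty\}$ has probability at least $\frac12$. We show that $G$ holds almost surely on it.

Let $g$ be $r^2$, or a coordinate of one of $x^1+x^2,x^3,\dots,x^N$. Then $L_0g$ is constant, so $\nabla g$ and $Lg$ are bounded on $O$. For $t<S\wedge\tau$,
$$g(X_t)=g(x)+\int_0^t\nabla g(X_s)\cdot dB_s+\int_0^tLg(X_s)\,ds.$$
If the bounded integrands are extended by zero from time $S\wedge\tau$ on, the right side is almost surely continuous on $[0,\infty)$. Thus, on our event, each $g(X_t)$ converges as $t\uparrow\tau$.

The limit of $|X^{12}_t|^2$ must be $0$. Otherwise the path would stay in a compact subset of $E$, contradicting $\tau<\infty$. So $X_{\tau-}$ exists, its first two entries coincide, and all its other distances are at least $1/(2N)$. ∎

## 4. Proof of Proposition 2

If all signs are equal, then $D=\infty$, and Lemma 3 gives $\tau=\infty$ almost surely. Suppose now that both signs are present.

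*A uniform lower bound.* Take $\rho$ from Lemma 5, and then $T,p$ from Lemma 4. We claim that
$$h(a)\ge p/2\qquad\text{for all }a\in E. \tag{9}$$

For $c>0$ we have $F(cx)=F(x)/c$. Thus, if $X$ starts from $a$, then $cX_{t/c^2}$ solves (3) from $ca$ with the Brownian motion $cB_{t/c^2}$. This gives $h(ca)=h(a)$, so we may assume $D(a)=1$. Number the particles so that $\{1,2\}$ is unlike and $|a^{12}|=1$.

Put $z^1=z^2=(a^1+a^2)/2$. For $k=3,\dots,N$ in turn, choose $z^k$ within distance $\frac12$ of $a^k$ and at distance at least $1/N$ from $z^2,\dots,z^{k-1}$. This is possible by comparing areas, because $(N-2)/N^2<1/4$.

Then $|z^i-a^i|\le\frac12$ for all $i$, and every $\pi z$ is a target. By the Markov property and Lemmas 4 and 5,
$$h(a)\ge\mathbb E_a\big[\mathbf 1_{\{T<\tau\}}h(X_T)\big]\ge p/2 .$$

*From positive probability to probability one.* Fix $x\in E$. Since $\tau_n<\tau$, the event $G$ occurs for $X$ if and only if it occurs for $X_{\tau_n+\cdot}$. By the strong Markov property and (9),
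$$\mathbb P_x(G\mid\mathcal F_{\tau_n})=h(X_{\tau_n})\ge p/2 .$$
Since $\tau_n\uparrow\tau$, both $\tau$ and the path on $[0,\tau)$ are measurable with respect to $\sigma\big(\bigcup_n\mathcal F_{\tau_n}\big)$. Hence so is $G$. By Lévy's zero–one law, the conditional probabilities above converge almost surely to $\mathbf 1_G$. Therefore $\mathbf 1_G\ge p/2$ almost surely, that is, $h(x)=1$. ∎

## 5. Proof of Theorem 1

*Existence.* The construction works from any initial state in $E_\triangle$. Run the maximal solution of (3) for the particles that are present. If it ends in a simple collision, send the colliding pair to $\triangle$. Restart the other particles from their limiting positions, which are distinct, using the subsequent increments of their Brownian motions. Repeat. If a stage ends in any other way, send all particles to $\triangle$ at that time. This defines a measurable, non-anticipating map $X=\Phi(X_0,B)$.

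Each stage starts at a stopping time $\theta$. The remaining particles and their positions are $\mathcal F_\theta$-measurable, and $B_{\theta+\cdot}-B_\theta$ is a Brownian motion independent of $\mathcal F_\theta$. So Proposition 2 applies conditionally on $\mathcal F_\theta$. Almost surely, a stage with both signs ends in a simple collision after a positive finite time, and a stage with at most one sign lasts forever.

Thus $X$ is a solution, and each removal takes exactly one particle of each sign. The number of removals is the size of the smaller sign class, which is $\frac12(N-|\sum_ib_i|)$ when $X_0\in E$.

*Uniqueness.* Let $Y$ be a solution with the same $X_0$ and $B$, and let $\theta'$ be its first removal time. By (S2), $Y$ solves (3) on $[0,\theta')$. Hence $\theta'\le\tau$, and $Y=X$ on $[0,\theta')$.

If $\theta'<\tau$, then $Y_{\theta'-}=X_{\theta'}$ has distinct entries, which contradicts (S3). So $\theta'=\tau$. If this time is finite, (S3) forces $Y$ to remove the unique colliding pair, and (S2) gives $Y_\tau=X_\tau$. Repeating the argument at each of the finitely many stages shows that almost surely $Y_t=X_t$ for all $t$.

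*The strong Markov property.* By uniqueness for (3), the construction satisfies, almost surely and for all $s\ge0$,
$$X_{s+\cdot}=\Phi(X_s,\ B_{s+\cdot}-B_s).$$
Take $s=\sigma$, a finite stopping time. Since $B_{\sigma+\cdot}-B_\sigma$ is a Brownian motion independent of $\mathcal F_\sigma$, the conditional law of $X_{\sigma+\cdot}$ given $\mathcal F_\sigma$ is the law of the solution started from $X_\sigma$. ∎

## 6. Higher dimensions

**Theorem 6.** *Theorem 1 holds for particles in $\mathbb R^d$, $d\ge3$, with the same equations (S2), provided that $\gamma':=\gamma-\frac{d-2}{2}>0$.*

*Proof.* Let the constants depend on $d$, and make four changes.

1. The term $2N$ coming from $\frac12\Delta|x|^2$ becomes $dN$.
2. In Lemma 3 we now have $\Delta H\le0$, because $\Delta\log|w|=(d-2)/|w|^2$ on $\mathbb R^d\setminus\{0\}$. The upper bound on $LH$ is unchanged.
3. The second identity in (8) becomes $L_0r^\alpha=\alpha(\alpha-2\gamma')r^{\alpha-2}$. Take $\alpha=\min(\gamma',1)$, and replace $\gamma$ by $\gamma'$ in the bound on $LU$.
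4. In Section 4 compare volumes instead of areas, using $(N-2)(2/N)^d\le(N-2)(2/N)^2<1$.

The dimension enters nowhere else. ∎

The condition $\gamma'>0$ cannot be weakened in a statement covering all $N$. For two opposite charges, $|X^{12}|/\sqrt2$ is a Bessel process of dimension $2-2\gamma'$. When this dimension is at least $2$, the process never reaches $0$ [9, Chapter XI, §1].
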